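\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\sse}{\subseteq}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Plan}{\ensuremath{\mathtt{Plan}}\xspace}
\newcommand{\Phase}{\mathtt{Phase}}
\newcommand{\prob}{\texttt{NIPP}\xspace}
\newcommand{\probh}{\texttt{NIPP-H}\xspace}

\title{Informative Path Planning with Arbitrarily Noisy Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study informative path planning with noisy sensors. One of $m$ hypotheses is true, and given this hypothesis, each location has an independent reading with an arbitrary known distribution. A robot must cover a submodular function with target $Q$ at minimum expected travel cost. We give an $O(\rho\log (mQ))$-approximation, where $\rho$ is the approximation ratio for ratio submodular orienteering. The guarantee involves no noise parameter. For additive costs $\rho=1$, and we obtain the optimal $O(\log m)$ ratio for decision trees with any number of noisy outcomes. For hypothesis identification with error penalty $L$, the Bayesian form of active hypothesis testing, we obtain an $O(\rho\log(mL))$-approximation.

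We also determine the adaptivity needed under noise, answering a question of Tan, Ghuge and Nagarajan. On polynomially bounded instances, a ratio of about $m^{1/k}$ takes $\Theta(k)$ rounds in expectation but $\Theta(k^2)$ rounds in the worst case. Without noise, $k$ rounds always suffice.
\end{abstract}

\section{Introduction}

In \emph{informative path planning}, a robot travels between sensing locations until it has learned enough about its environment. A typical example is an aerial search for a missing person. Its camera sometimes misses the person and sometimes raises a false alarm. Such errors often \emph{persist}: a second picture of the same tree canopy is no more useful than the first. With additive costs in place of distances, the same model describes medical diagnosis and Bayesian active learning.

The noise-free problem is well understood. Tan, Ghuge and Nagarajan~\cite{TGN23} showed that a robot that plans only $k$ times loses a factor of roughly $m^{1/k}$ against the best fully adaptive policy, where $m$ is the number of hypotheses. They asked whether algorithms with limited adaptivity exist when measurements can be wrong.

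The obstacle is that noise-free analyses count eliminated hypotheses, whereas a noisy reading may eliminate none. Persistent noise cannot be averaged away, and treating each noise pattern as a hypothesis makes $m$ exponential. Even for fully adaptive algorithms and unit costs, the approximation ratios we know of depend on the number of noisy outcomes or on a separation parameter of the noise~\cite{GKR10,CHK17,JNNR24,GJL21}. Our contributions are as follows.
\begin{enumerate}
\item We give an algorithm for submodular goals whose ratio is independent of the noise, with a smooth trade-off between cost and rounds.
\item We do the same for identifying the hypothesis when certainty is impossible and a wrong answer incurs a penalty.
\item We prove lower bounds showing that the trade-off is tight up to constant factors in the exponent. In particular, the noise-free $k$-round theorem is false under noise.
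\end{enumerate}

\subsection{Definitions}\label{sec:defn}

An instance of \emph{noisy informative path planning} (\prob) has a set $X$ of $n$ locations, a root $r$, and a metric $d$ on $X\cup\{r\}$. Tours start and end at $r$. We write $d(T)$ for the length of a tour $T$, and also use $T$ for its set of locations. Distances are scaled so that the shortest nonempty tour has length $1$. We fix a \emph{reference tour} through all of $X$, say from a minimum spanning tree, and call its length $\Delta$.

The true hypothesis $\theta^*$ is drawn from a known prior $p$ on a set $M$ of size $m\ge2$. Each $v\in X$ has a reading $Y_v$ in a finite set $O$, which is revealed when $v$ is visited. Given $\theta^*=\theta$, the readings are independent, and $Y_v$ has a known distribution $P_{\theta,v}$. \emph{These distributions are arbitrary.} A second visit gives the same reading; repeatable measurements are modeled by copies of a location. We write $\pr_\theta$ and $\E_\theta$ for probability and expectation given $\theta^*=\theta$, and put $Y_S=\{(v,Y_v):v\in S\}$.

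Each hypothesis has a monotone submodular function $f_\theta:2^{X\times O}\to[0,Q]$, given by a value oracle, with $f_\theta(\emptyset)=0$ and $\pr_\theta(f_\theta(Y_X)=Q)=1$. We assume that $Q\ge1$ and that the residual $Q-f_\theta(\cdot)$ is always $0$ or at least $1$, as it is for integer-valued functions. A set $S$ \emph{covers} if $f_{\theta^*}(Y_S)=Q$. The robot is told when its visited set covers, and it minimizes its expected travel cost. If all $f_\theta$ are equal, it can check coverage itself. If moreover all $P_{\theta,v}$ are point masses, we recover the problem of~\cite{TGN23}.

In \emph{noisy hypothesis identification} (\probh), the functions are replaced by a penalty $L\ge1$. The robot may stop at any time and announce some $\hat\theta\in M$. It minimizes the \emph{risk}
\[
\E[\text{travel cost}]+L\cdot\pr(\hat\theta\ne\theta^*).
\]
In both problems, $\OPT$ is the value of the best fully adaptive policy.

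\begin{definition}\label{def:round}
In a {\bf round}, the robot fixes an order on the unvisited locations, based on earlier readings, and follows it until a stopping rule applies. The round is a {\bf batch} if its stopping point is also fixed in advance.
\end{definition}

Our algorithms use only batches. Our lower bounds allow the general rounds of~\cite{TGN23}. As in that paper, routing enters through one deterministic subproblem.

\begin{definition}[Ratio Submodular Orienteering]
Given a monotone submodular $g:2^X\to\mathbb{R}_+$ with $g(\emptyset)=0$, find a nonempty tour $T$ maximizing $g(T)/d(T)$.
\end{definition}

Let $\rho$ be the ratio of a deterministic polynomial-time algorithm for this problem. In general metrics, one can take $\rho=O(\log^{2+\epsilon}n)$ for any constant $\epsilon>0$~\cite{CZ05}, using derandomized tree embeddings~\cite{CCGGP98,FRT04}. Additive costs correspond to star metrics. There a single location is optimal by subadditivity, so $\rho=1$.

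\subsection{Results and Techniques}

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, there is a randomized algorithm for \prob that always covers, uses $O(k)$ rounds in expectation, and has expected cost $O(\rho\cdot k\cdot(mQ)^{1/k})\cdot\OPT$. If $\Delta\le\mathrm{poly}(mQ)$, it never uses more than $O(k^2)$ rounds. Its running time is polynomial in the input size and $(mQ)^{1/k}$.
\end{theorem}

Taking $k=\lceil\log(mQ)\rceil$ gives a polynomial-time $O(\rho\log(mQ))$-approximation, the same bound as in the noise-free algorithms of~\cite{NKN20,TGN23}. For additive costs, this is optimal unless $\mathrm{P}=\mathrm{NP}$~\cite{CPRAM11,DS14}.

The additive case includes \emph{adaptive submodular ranking with noise}. For that problem, Jia, Navidi, Nagarajan and Ravi~\cite{JNNR24} obtained the ratio $O(\min\{N_{\rm row},N_{\rm col}\}+\log(mQ))$, where $N_{\rm row}$ and $N_{\rm col}$ bound the numbers of noisy outcomes per hypothesis and per test. Theorem~\ref{thm:main} removes the first term, which can be linear in $m$. Letting $f$ count the hypotheses that have been ruled out, with $Q=m-1$, we get an $O(\log m)$-approximation for every instance of their \emph{optimal decision tree with noise} problem.

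If every reading is possible under every hypothesis, nothing is ever ruled out, and errors must be allowed. Our second result handles this.

\begin{theorem}\label{thm:id}
For every integer $k\ge1$, there is a randomized algorithm for \probh with risk $O(\rho\cdot k\cdot(mL)^{1/k})\cdot\OPT$. It uses $O(k)$ rounds in expectation and never more than $O(k^2)$. Its running time is polynomial in the input size and $(mL)^{1/k}$.
\end{theorem}

In particular, Bayesian active hypothesis testing with arbitrary test costs and persistent noise has a polynomial-time $O(\log(mL))$-approximation. The next theorem shows that the gap between $k$ and $k^2$ is inherent, even with unlimited computation.

\begin{theorem}\label{thm:lb}
For every integer $k\ge1$, each of the following holds on some star-metric instances of \prob with $Q=1$ and arbitrarily large $m$.
\begin{enumerate}
\item[(a)] Every policy with at most $k$ rounds costs $\Omega(m/k)\cdot\OPT$.
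\item[(b)] $\Delta\le2m^5$, and every policy with at most $k^2$ rounds costs $\Omega(m^{1/k}/k^2)\cdot\OPT$.
\item[(c)] Every policy with at most $k$ rounds in expectation costs $\Omega(m^{1/(4k)}/k^2)\cdot\OPT$.
\end{enumerate}
Parts (a) and (b) also hold for \probh, with $L\le m^5$ in (b).
\end{theorem}

We measure the information in a tour by the average squared Hellinger distance that it creates between two hypotheses drawn from the posterior. Our main structural result is that \emph{information plus coverage has a constant adaptivity gap}. A good non-adaptive tour is obtained by running an adaptive policy on a simulated world. The proof rests on a three-point inequality for decision trees (Lemma~\ref{lem:three}). It says that if a tree distinguishes $\theta$ from $\theta'$, then for every $\zeta$, either simulating $\theta'$ gives a tour separating $\theta$ from $\zeta$, or simulating $\theta$ gives a tour separating $\theta'$ from $\zeta$.

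A sampling argument turns this constant gain into a large gain in a single batch. Doob's maximal inequality then charges all batches to one run of the optimal policy. Identification needs a further ingredient, because posterior odds can move in both directions. We verify a short list of candidates by a boosting procedure with capped weights.

\subsection{Related Work}

Logarithmic approximations for stochastic submodular cover are known for independent items~\cite{INZ16} and for explicitly listed scenarios~\cite{GHKL16,NKN20}. Routing versions of the latter appear in~\cite{GNR17,NKN20}. Limited adaptivity was studied for independent items in~\cite{AAK19,GGN21}, for scenarios in~\cite{GGN21}, and for tours in~\cite{TGN23}. Our model is a mixture of $m$ product distributions, so it contains both settings. Adding an information term to a relative-gain term follows~\cite{NKN20,GGN21,TGN23}, and is also in the spirit of the information ratio of~\cite{RV16}. Lemma~\ref{lem:decouple} adapts the sampling idea of~\cite{AAK19}. Mixtures of product distributions were considered for Pandora's box in~\cite{CGMT23}, under a separation assumption and with running time exponential in the number of components.

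Active hypothesis testing goes back to Chernoff~\cite{Che59}. Naghshvar and Javidi~\cite{NJ13} study our risk objective for repeatable tests and give asymptotically optimal policies. Gan, Jia and Li~\cite{GJL21} obtain the ratio $O(s^{-1}\log(m/\delta)\log m)$ for error $\delta$ and repeatable tests, where $s$ is the least nonzero KL divergence between two hypotheses on a test. For persistent noise, \cite{GKR10} reduces to a noise-free instance on all noise patterns, while the guarantees of~\cite{CHKK15,CHK17} degrade with the noise level.

Simulating a policy on a fresh sample is the method of~\cite{GNS17,BSZ19} for product distributions. The case $\zeta=\theta$ of our three-point inequality is a form of the known subadditivity of squared Hellinger distance~\cite{Jay09,FHQR24}. Capped weights come from smooth boosting~\cite{DW00,Ser03}.

\section{Limited-Adaptivity Algorithm for \prob}\label{sec:cover}

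Throughout, $K\ge2^{16}$ is a parameter. We do not optimize constants or powers of $K$. For hypotheses $\theta,\theta'$ and a set $T\sse X$, define
\[
a_v(\theta,\theta')=\sum_{o\in O}\sqrt{P_{\theta,v}(o)P_{\theta',v}(o)},\qquad a_T=\prod_{v\in T}a_v,\qquad h_T=1-a_T .
\]
Thus $a_T$ is the affinity, and $h_T$ the squared Hellinger distance, between the two laws of $Y_T$. The function $T\mapsto h_T$ is monotone and submodular, and $\sqrt{h_T}$ obeys the triangle inequality on $M$. For $w\in\mathbb{R}_+^M$, let
\[
\sep_w(T)=\sum_{\theta,\theta'}w_\theta\, w_{\theta'}\,h_T(\theta,\theta').
\]
We use exact arithmetic. Rounding each $a_v$ upward to polynomially many bits preserves submodularity and affects only constants.

A \emph{decision tree} $\pi$ queries a new location at each internal node and has one child per reading. It has \emph{budget} $t$ if the locations on every root-leaf path lie on a tour of length at most $t$. If $y$ is a realization of $Y_S$, then $\pi^y$ is the tree on $X\setminus S$ obtained by answering all queries in $S$ according to $y$. By shortcutting, $\pi^y$ also has budget $t$.

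\paragraph{One round.} Suppose the readings so far are $\psi$ and coverage has not occurred. Let $\mu$ be the posterior given both facts. Remove the visited locations from $X$, and the hypotheses of posterior zero from $M$. The remaining readings are still independent given $\theta^*$. Define
\[
g_\theta(\phi)=\frac{f_\theta(\psi\cup\phi)-f_\theta(\psi)}{Q-f_\theta(\psi)},\qquad\quad
G(T)=\sep_\mu(T)+\sum_\theta\mu_\theta\,\E_\theta[g_\theta(Y_T)] .
\]
The \emph{score} $G$ is monotone and submodular, with $G(\emptyset)=0$ and $G\le2$. For a realization $y$ of $Y_S$, let $\bar P(y)=\sum_\theta\mu_\theta\pr_\theta(y)$ and $\mu^y_\theta=\mu_\theta\pr_\theta(y)/\bar P(y)$.

\begin{definition}\label{def:stall}
The pair $(\theta,y)$ is {\bf stalled} if $\mu^y_\theta\le K\mu_\theta$ and $g_\theta(y)<1-1/K$. Let $\beta(S)$ be the probability that $(\theta^*,Y_S)$ is stalled, where $\theta^*\sim\mu$.
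\end{definition}

Algorithm~\ref{alg:plan} increases the score greedily until stalling is unlikely. It draws $O(K^{14}(n+\log(K\Delta)))$ simulated pairs $(\theta,Y)$ with $\theta\sim\mu$. Replacing the second term of $G$ by its empirical average gives a monotone submodular function $\hat G\le2$. The empirical version of $\beta$ is $\hat\beta$.

\begin{algorithm}[ht]
\caption{Planning one batch, \Plan}\label{alg:plan}
\begin{algorithmic}[1]
\State Draw the sample defining $\hat G$ and $\hat\beta$. Set $S\gets\emptyset$ and $\Pi\gets$ the empty tour.
\While{$\hat\beta(S)>2/K$ and $S\ne X$}
\State Find a tour $T$ that $\rho$-approximately maximizes $(\hat G(S\cup T)-\hat G(S))/d(T)$.
\State If this ratio is zero, replace $T$ by the reference tour, shortcut to $X$.
\State $S\gets S\cup T$, \ $\Pi\gets\Pi\circ T$.
\EndWhile
\State Return the shorter of $\Pi$ and the reference tour shortcut to $S$.
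\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:round}
There is $A=O(\rho K^7)$ with the following property. Suppose some decision tree with budget $t$ completes the cover with probability at least $1-\frac1{2K}$ under $\mu$. Then, with probability at least $1-\frac1{K\Delta}$, \Plan returns a tour of length at most $At$ whose location set $S$ has $\beta(S)\le3/K$.
\end{theorem}

We prove this in \S\ref{sec:round}. To bound the number of rounds, we need to know that the posterior of the truth cannot rise sharply too often.

\begin{lemma}\label{lem:jump}
Let $\mu_0,\mu_1,\dots$ be the posteriors of $\theta^*$ along a filtration $(\F_j)$. Call step $j$ a \emph{jump} if $\mu_{j+1}(\theta^*)>K\mu_j(\theta^*)$. Then $1/\mu_j(\theta^*)$ is a supermartingale given $\theta^*$. For $J\ge16$, with probability at least $1-2/K$, the first $J$ steps contain at most $\log_K(mK)+J/4$ jumps.
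\end{lemma}
\begin{proof}
Given $\F_j$, conditioning on $\theta^*=\theta$ multiplies the law of the next state by $\mu_{j+1}(\theta)/\mu_j(\theta)$. So $R_j=\mu_j(\theta^*)/\mu_{j+1}(\theta^*)$ satisfies $\E[R_j\mid\F_j,\theta^*]\le1$, which is the first claim. It follows that $\E\prod_{j<J}\max\{1,\sqrt{R_j}\}\le2^J$. Hence $\prod_{j<J}\max\{1,R_j\}\le K^{J/4}$, except with probability $2^JK^{-J/8}\le1/K$. Also $\mu_0(\theta^*)\ge1/(mK)$, except with probability $1/K$. If both bounds hold and there are $i$ jumps, then $1\ge\mu_J(\theta^*)\ge K^{i-J/4}/(mK)$.
\end{proof}

\paragraph{The full algorithm.} Let $J=\lceil4\log_K(mQ)\rceil+16$. Until coverage occurs, call \Plan, traverse its tour, and update the posterior. If $J\lceil2\log_K\Delta\rceil$ rounds do not suffice, visit all remaining locations in one last round.

\begin{theorem}\label{thm:full}
This algorithm has expected cost $O(\rho K^8J)\cdot\OPT$. It uses $O(J)$ rounds in expectation and at most $J\lceil2\log_K\Delta\rceil+1$ rounds always.
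\end{theorem}
\begin{proof}
First consider the process without the cutoff. Let $\F_j$ be the algorithm's knowledge after $j$ rounds, including its past coin tosses.

\emph{Number of rounds.} Call a round stalled if $(\theta^*,Y_S)$ is stalled for its set $S$. Theorem~\ref{thm:round} always applies with $t=\Delta$. So, given the past, a round stalls with probability at most $4/K$. Starting from any state, Markov's inequality shows that $J/2$ or more of the next $J$ rounds stall with probability at most $8/K$.

Suppose these $J$ rounds do not cover. Each round that is not stalled either divides the residual of $f_{\theta^*}$ by at least $K$, or has $\mu^y_{\theta^*}>K\mu_{\theta^*}$. The first case occurs at most $\log_KQ$ times. The second case is a jump, because also learning that coverage has not occurred can only raise the posterior of $\theta^*$. Outside the exceptional event of Lemma~\ref{lem:jump}, at most $\log_K(mQ)+1+J/4\le J/2$ rounds are not stalled. Therefore, from any state,
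\begin{equation}\label{eq:block}
\pr(\text{the next $J$ rounds do not cover})\le10/K\le K^{-1/2}.
\end{equation}
In particular, the expected number of remaining rounds is always at most $2J$.

\emph{Cost.} An optimal policy can be taken deterministic. It acts only until coverage occurs, so it follows a single decision tree. Let $C\ge1$ be its cost on the same pair $(\theta^*,Y)$ that our algorithm faces. Cut each branch just before its length, including the return to $r$, exceeds $t$. This gives a tree with budget $t$ that covers whenever $C\le t$.

Let $t_j\ge1$ be the least $t$ with $\pr(C>t\mid\F_j)\le\frac1{2K}$. Apply Theorem~\ref{thm:round} to the tree cut at $t_j$, with the known readings filled in. No round costs more than $\Delta$, so given $\F_j$, round $j+1$ has expected cost at most $(A+1)t_j$.

For fixed $t$, the process $\pr(C>t\mid\F_j)$ is a martingale. By Doob's maximal inequality,
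\[
\pr(t_j>t\text{ for some }j)\le2K\,\pr(C>t).
\]
From the first such $j$, at most $2J$ rounds remain in expectation. So the expected number of executed rounds with $t_j>t$ is at most $4JK\,\pr(C>t)$. Integrating over $t$, the sum of $t_j$ over executed rounds has expectation at most $4JK\cdot\OPT$. This gives the cost bound.

By~\eqref{eq:block}, the cutoff is reached with probability at most $1/\Delta$. So the last round adds at most $1\le\OPT$ to the expected cost.
\end{proof}

Theorem~\ref{thm:main} follows with $K=\max\{2^{16},(mQ)^{1/(8k)}\}$, for which $J=O(k)$. Every iteration of \Plan adds a location, so the running time is polynomial in the input size and $K$.

\subsection{Proving Theorem~\ref{thm:round}}\label{sec:round}

The key lemma says that while stalling is likely, some short tour improves the score. Let $c_0=1/(8\cdot5760^2)$.

\begin{lemma}\label{lem:key}
Under the hypothesis of Theorem~\ref{thm:round}, for every $S$ with $\beta(S)\ge1/K$ there is a tour $T$ with $d(T)\le t$ and $G(S\cup T)-G(S)\ge c_0/K^7$.
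\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Hoeffding's inequality and a union bound over the $2^n$ sets. With probability at least $1-\frac1{K\Delta}$, we have $|\hat G-G|\le c_0/(4K^7)$ and $|\hat\beta-\beta|\le1/K$ on all sets. Then Lemma~\ref{lem:key} applies whenever $\hat\beta(S)>2/K$. So each chosen tour increases $\hat G$ by at least $c_0/(2\rho K^7t)$ per unit length, and the loop ends only when $\hat\beta(S)\le2/K$. At that point $\beta(S)\le3/K$. As $\hat G\le2$, the total length is at most $4\rho K^7t/c_0$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:key}.

\paragraph{Simulating a decision tree.} Let $\pi(Y)$ be the set of locations that $\pi$ queries on readings $Y$. We write $T\sim\pi(\theta)$ for a random set with the law of $\pi(Y)$ under $\pr_\theta$, drawn independently of the real readings. Let $h_\pi(\theta,\theta')=1-a_\pi(\theta,\theta')$ be the squared Hellinger distance between the two laws of the leaf reached.

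\begin{lemma}[Three-point inequality]\label{lem:three}
For every decision tree $\pi$ and all $\theta,\theta',\zeta\in M$,
\[
h_\pi(\theta,\theta')\le45\Big(\E_{T\sim\pi(\theta')}\,h_T(\theta,\zeta)+\E_{T\sim\pi(\theta)}\,h_T(\theta',\zeta)\Big).
\]
\end{lemma}
\begin{proof}
Call the two expectations $U$ and $U'$. For a node $z$, let $v(z)$ be its query, if any, and let $S(z)$ be the set queried strictly above it. Define
\[
\alpha_z=\sqrt{\pr_\theta(\text{reach }z)},\quad
\alpha'_z=\sqrt{\pr_{\theta'}(\text{reach }z)},\quad
b_z=a_{S(z)}(\theta,\zeta),\quad b'_z=a_{S(z)}(\theta',\zeta).
\]
Call $z$ \emph{balanced} if $\alpha_z\le2\alpha'_z$ and $\alpha'_z\le2\alpha_z$. Call it \emph{good} if it is balanced and $b_z,b'_z\ge1/2$. Let $Z$ consist of the first node on each root-leaf path that is a leaf or is not good. Let $Z^\uparrow$ be the nodes strictly above $Z$; all of them are good. Telescoping down the tree gives
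\begin{align}
H:=\frac12\sum_{z\in Z}(\alpha_z-\alpha'_z)^2=1-\sum_{z\in Z}\alpha_z\alpha'_z&=\sum_{z\in Z^\uparrow}\alpha_z\alpha'_z\,h_{v(z)}(\theta,\theta'),\label{eq:H}\\
U\ge\sum_{z\in Z}(\alpha'_z)^2(1-b_z)&=\sum_{z\in Z^\uparrow}(\alpha'_z)^2\,b_z\,h_{v(z)}(\theta,\zeta).\label{eq:U}
\end{align}
The inequality uses the monotonicity of $h_T$. The symmetric version of~\eqref{eq:U} holds for $U'$.

At a good node, $\alpha_z\alpha'_z\le4(\alpha'_z)^2b_z$ and $\alpha_z\alpha'_z\le4\alpha_z^2b'_z$. Moreover, $h_v(\theta,\theta')\le2h_v(\theta,\zeta)+2h_v(\theta',\zeta)$ for every $v$. Substituting into~\eqref{eq:H} yields $H\le8(U+U')$.

Now write $h_\pi(\theta,\theta')=\frac12\sum_{\text{leaves }\ell}(\alpha_\ell-\alpha'_\ell)^2$ and group the leaves by their ancestor $z\in Z$. Each group contributes at most $\frac12(\alpha_z^2+(\alpha'_z)^2)$. There are three cases.
\begin{itemize}
\item If $z$ is good, then it is a leaf and contributes $\frac12(\alpha_z-\alpha'_z)^2$.
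\item If $z$ is not balanced, the contribution is at most $\frac52(\alpha_z-\alpha'_z)^2$.
\item If $z$ is balanced and $b_z<1/2$, the contribution is at most $\frac52(\alpha'_z)^2\le5(\alpha'_z)^2(1-b_z)$. The case $b'_z<1/2$ is symmetric.
\end{itemize}
Summing, $h_\pi(\theta,\theta')\le5H+5(U+U')\le45(U+U')$.
\end{proof}

For a single hypothesis we use the following known bound, whose short proof we recall.

\begin{lemma}[\cite{BSZ19}]\label{lem:bsz}
If $g$ is monotone and submodular on $X\times O$ with $g(\emptyset)=0$, then $\E_\theta[g(Y_{\pi(Y)})]\le2\,\E_{T\sim\pi(\theta)}\E_\theta[g(Y_T)]$.
\end{lemma}
\begin{proof}
Let $Y'$ be an independent copy of $Y$ and put $T=\pi(Y)$. Follow $\pi$ on $Y$, and at each query $v$ add both $(v,Y_v)$ and $(v,Y'_v)$ to a growing set. Given the past, these two elements have the same law. So the expected increase in $g$ is at most twice the expected marginal value of $(v,Y'_v)$. This marginal value only grows if we keep just the earlier elements of $Y'$. Summing over queries gives $\E\,g(Y_T)\le\E\,g(Y_T\cup Y'_T)\le2\,\E\,g(Y'_T)$.
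\end{proof}

Together, these lemmas let one branch of a tree replace the whole tree. Part (b) below is used in \S\ref{sec:id}.

\begin{lemma}\label{lem:gap}
Let $\nu$ be a distribution on $M$ and let $\pi$ be a decision tree.
\begin{enumerate}
\item[(a)] Let each $g_\theta$ be monotone and submodular, with values in $[0,1]$ and $g_\theta(\emptyset)=0$. Then the location set $T$ of some root-leaf path satisfies
\[
\sep_\nu(T)+\sum_\theta\nu_\theta\,\E_\theta[g_\theta(Y_T)]\ \ge\ \frac1{720}\sum_\theta\nu_\theta\,\E_\theta[g_\theta(Y_{\pi(Y)})].
\]
\item[(b)] Let each leaf announce at most one hypothesis. Then the location set $T$ of some root-leaf path satisfies $360\,\sep_\nu(T)\ge\sum_\theta\nu_\theta\,\pr_\theta(\pi\text{ announces }\theta)-2\max_\theta\nu_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $\theta,\theta',\zeta$ independently from $\nu$, and draw $T\sim\pi(\theta')$. Averaging Lemma~\ref{lem:three} gives
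\begin{equation}\label{eq:avg}
\E\,h_\pi(\theta,\theta')\le90\,\E\,\sep_\nu(T).
\end{equation}
Since $\alpha^2\le2(\alpha')^2+2(\alpha-\alpha')^2$, every function $\varphi$ from the leaves to $[0,1]$ satisfies
\begin{equation}\label{eq:change}
\E_\theta[\varphi]\le2\,\E_{\theta'}[\varphi]+4\,h_\pi(\theta,\theta').
\end{equation}
For (a), give a leaf with location set $T$ the value $\E_\theta[g_\theta(Y_T)]$. By Lemma~\ref{lem:bsz} and~\eqref{eq:change},
\[
\E_\theta[g_\theta(Y_{\pi(Y)})]\le4\,\E_{T\sim\pi(\theta')}\E_\theta[g_\theta(Y_T)]+8\,h_\pi(\theta,\theta').
\]
Average over $\theta,\theta'$ and apply~\eqref{eq:avg}. The claim then holds in expectation over $T$, and hence for some $T$. For (b), let $\varphi$ indicate that the leaf announces $\theta$. Average~\eqref{eq:change} in the same way, using $\sum_\theta\nu_\theta\pr_{\theta'}(\pi\text{ announces }\theta)\le\max_\theta\nu_\theta$.
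\end{proof}

\paragraph{Planning before the readings are known.} Lemma~\ref{lem:gap} gives a good continuation for each realization $y$ of $Y_S$. Within a batch, however, we need a single continuation for all $y$. Fix $S$. For each $y$, let $w^y$ be a vector with $0\le w^y\le\mu^y$ that is supported on hypotheses $\theta$ for which $(\theta,y)$ is stalled. For such pairs and for $T\sse X\setminus S$, define
\[
g^y_\theta(\phi)=\frac{g_\theta(y\cup\phi)-g_\theta(y)}{1-g_\theta(y)},\qquad\quad
F_y(T)=\sep_{w^y}(T)+\sum_\theta w^y_\theta\,\E_\theta[g^y_\theta(Y_T)].
\]
Each $F_y$ is monotone and submodular with $F_y(\emptyset)=0$. Expectations over $y$ are under $\bar P$.

\begin{lemma}\label{lem:decouple}
If the sets $T_y\sse X\setminus S$ satisfy $\E_yF_y(T_y)\ge\gamma>0$, then one of them satisfies $G(S\cup T_y)-G(S)\ge\gamma^2/(8K^3)$.
\end{lemma}
\begin{proof}
We first show that for all $B,T\sse X\setminus S$,
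\begin{align}
F_y(B\cup T)-F_y(B)&\le K^2\,\big(G(B\cup T)-G(B)\big),\label{eq:dom}\\
\E_yF_y(T)&\le K\,\big(G(S\cup T)-G(S)\big).\label{eq:mean}
\end{align}
On stalled pairs, $w^y_\theta\le K\mu_\theta$ and $1/(1-g_\theta(y))\le K$. Together with the submodularity of $g_\theta$, this gives~\eqref{eq:dom} term by term. For~\eqref{eq:mean}, the bound $w^y_\theta\le\sqrt{K\mu_\theta\mu^y_\theta}$ implies
\[
\E_y[w^y_\theta w^y_{\theta'}]\le K\mu_\theta\mu_{\theta'}\sum_y\sqrt{\pr_\theta(y)\pr_{\theta'}(y)}=K\mu_\theta\mu_{\theta'}\,a_S(\theta,\theta').
\]
As $a_Sh_T=h_{S\cup T}-h_S$, this handles the first term of $F_y$. For the second term, use $\bar P(y)w^y_\theta\le\mu_\theta\pr_\theta(y)$ and $1/(1-g_\theta(y))\le K$.

Now let $j=\lfloor4K^2/\gamma\rfloor$, draw $y_0,\dots,y_j$ independently, and put $B=T_{y_1}\cup\dots\cup T_{y_j}$. Consider the marginal $G$-value of each of the $j+1$ sets with respect to all the others. By submodularity these values sum to at most $2$, so by symmetry each has expectation at most $2/(j+1)$. By~\eqref{eq:dom} and the subadditivity of $F_{y_0}$,
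\[
\gamma\le\E\,F_{y_0}(B\cup T_{y_0})\le\E\,F_{y_0}(B)+\frac{2K^2}{j+1}\le j\cdot\E\,F_{y_0}(T_{y_1})+\frac\gamma2 .
\]
So some value of $y_1$ has $\E_yF_y(T_{y_1})\ge\gamma/(2j)\ge\gamma^2/(8K^2)$. Applying~\eqref{eq:mean} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\pi$ be the given tree. Set $w^y_\theta=\mu^y_\theta$ on stalled pairs and $w^y_\theta=0$ otherwise. Let $W_y=\sum_\theta w^y_\theta\le1$. Let $c_y\le W_y$ be the probability, given $Y_S=y$, that $(\theta^*,y)$ is stalled and $\pi$ covers. Then $\E_yc_y\ge\beta(S)-\frac1{2K}\ge\frac1{2K}$.

When $\pi$ covers, $\pi^y$ raises $g^y_{\theta^*}$ to $1$. If $W_y>0$, apply Lemma~\ref{lem:gap}(a) to the tree $\pi^y$, the functions $g^y_\theta$ and the distribution $w^y/W_y$. We get a set $T_y\sse X\setminus S$, lying on a tour of length at most $t$, with
\[
F_y(T_y)\ge W_y^2\cdot\frac{c_y/W_y}{720}\ge\frac{c_y^2}{720}.
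\]
If $W_y=0$, take $T_y=\emptyset$. By Jensen's inequality, $\E_yF_y(T_y)\ge1/(2880K^2)$. Lemma~\ref{lem:decouple} now gives a gain of at least $c_0/K^7$.
\end{proof}

\section{Algorithm for Noisy Hypothesis Identification}\label{sec:id}

We now prove Theorem~\ref{thm:id}. If $L(1-\max_\theta p_\theta)\le1$, it is optimal to answer without moving. So assume otherwise; then $\OPT\ge1$. In this section,
\[
J=\lceil4\log_K(mL)\rceil+16,\qquad\lambda=\lceil\log_2L\rceil+1,\qquad\kappa=\frac1{8K^2},\qquad\eta=\frac1{8K}.
\]
The algorithm runs in phases, each with one of the $\lambda$ budgets $t\in\{1,2,4,\dots,2^{\lambda-1}\}$. A phase (Algorithm~\ref{alg:phase}) first finds a short list of candidates and then verifies them in parallel. The first stage uses \Plan with two changes: we set $g_\theta\equiv0$, and we count $(\theta,y)$ as stalled only if, in addition, $\mu_\theta\le\kappa$. Below, $\mu$ is always the current posterior and $0/0=0$.

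\begin{algorithm}[ht]
\caption{$\Phase(t)$}\label{alg:phase}
\begin{algorithmic}[1]
\Statex \textbf{Before every round:} if $L(1-\max_\theta\mu_\theta)\le K\lambda t$, announce a most likely hypothesis and halt.
\For{$J$ rounds}\Comment{listing}
\State Run the modified \Plan. Traverse its tour if the length is at most $At$.
\EndFor
\State Fix the candidates $\mathcal{C}=\{\theta:\mu_\theta\ge K^{-4}\}$. Set $x^\theta(\zeta)\gets1/(mL)$ for $\theta\in\mathcal{C}$ and $\zeta\ne\theta$.
\For{$2J$ rounds}\Comment{verification}
\For{each $\theta\in\mathcal{C}$ with $\mu_\theta>0$}
\State For $\zeta\ne\theta$, let $u(\zeta)=\mu_\zeta/\mu_\theta$ and $w(\zeta)=u(\zeta)x^\theta(\zeta)/(u(\zeta)+x^\theta(\zeta))$.
\State On unvisited locations, let $G^\theta(T)=\sum_\zeta w(\zeta)h_T(\theta,\zeta)/\sum_\zeta w(\zeta)$. Set $S^\theta\gets\emptyset$.
\State Repeatedly find a $\rho$-approximate maximizer $T$ of $(G^\theta(S^\theta\cup T)-G^\theta(S^\theta))/d(T)$,
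\Statex \hspace{4.5em} and add it to $S^\theta$ as long as its ratio is at least $\eta^3/(45\rho t)$.
\EndFor
\State Traverse all added tours, and let $S=\bigcup_\theta S^\theta$.
\State Set $x^\theta(\zeta)\gets K\cdot a_S(\theta,\zeta)\cdot x^\theta(\zeta)$ for all $\theta\in\mathcal{C}$ and $\zeta\ne\theta$.
\EndFor
\end{algorithmic}
\end{algorithm}

The weight $w(\zeta)$ of a rival $\zeta$ grows while $\zeta$ is not being separated from $\theta$, but it never exceeds the posterior odds $u(\zeta)$. Since $G^\theta\le1$ and $|\mathcal{C}|\le K^4$, a phase travels $O(\rho K^7Jt)$ in at most $3J$ rounds.

Fix a deterministic optimal policy $\pi^*$, with travel cost $C$. Define
\[
B_t=\mathbf 1[C>t]+\frac L{\lambda t}\cdot\mathbf 1[\pi^*\text{ errs}].
\]

\begin{lemma}\label{lem:phase}
Start $\Phase(t)$ in any state, and let $\varepsilon$ be the expectation of $B_t$ given that state. The phase fails to halt with probability at most $14/K+17K^2\varepsilon$.
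\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Before each phase, estimate for every budget $t$ the probability that $\Phase(t)$ fails to halt, by simulating it on worlds drawn from the current posterior. Polynomially many simulations make all estimates accurate to within $1/K$, except with probability $1/(KL)$. Run the phase with the least budget whose estimate is at most $16/K$. The largest budget qualifies, because its phase halts immediately. If $\lceil2\log_KL\rceil$ phases do not halt, announce a most likely hypothesis.

Given the past, each phase fails to halt with probability at most $18/K\le K^{-1/2}$. So from any state at most two phases remain in expectation, and the cutoff adds at most $1$ to the risk. The number of rounds is $O(J)$ in expectation and $O(J^2)$ always.

Let $\F_j$ be the state before phase $j$, and let $t_j$ be the budget chosen. Let $t_j^*$ be the least budget with $\E[B_t\mid\F_j]\le1/(17K^3)$, or the largest budget if there is none. By Lemma~\ref{lem:phase}, accurate estimates imply $t_j\le t_j^*$. All budgets are at most $2L$, so $\E[t_j\mid\F_j]\le2t_j^*$.

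By Doob's inequality, some phase has $t_j^*>t$ with probability at most $17K^3\,\E B_t$. So the expected number of such phases is at most $34K^3\,\E B_t$. Also, $t_j^*=1+\sum_tt\cdot\mathbf 1[t_j^*>t]$, where $t$ ranges over the budgets. Summing over executed phases,
\begin{equation}\label{eq:budgets}
\E\sum_jt_j\le4+68K^3\sum_tt\,\E B_t\le4+68K^3\big(2\,\E C+L\,\pr(\pi^*\text{ errs})\big)=O(K^3)(\OPT+1).
\end{equation}
Phase $j$ travels $O(\rho K^7Jt_j)$. If it halts, the conditional expected penalty is at most $K\lambda t_j$, and $\lambda=O(J\log K)$. Hence the risk is $O(\rho K^{10}J)\cdot\OPT$. Take $K=\max\{2^{16},(mL)^{1/(10k)}\}$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:phase}}

If $\lambda t>L$, the phase halts immediately, so assume $\lambda t\le L$. Let $\pi_t$ be $\pi^*$ cut at budget $t$, announcing nothing on the cut branches. Say that $\pi_t$ \emph{fails} if it does not announce $\theta^*$. Given the starting state,
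\begin{equation}\label{eq:eps}
\pr(\pi_t\text{ fails})\le\varepsilon,\qquad\pr(\pi^*\text{ errs})\le\varepsilon\lambda t/L .
\end{equation}
For the analysis, we run all $3J$ rounds and bound the probability that the halting condition never holds.

\begin{lemma}\label{lem:list}
$\pr(\theta^*\notin\mathcal{C})\le11/K+4K\varepsilon$.
\end{lemma}
\begin{proof}
Consider a listing round at whose start $\pi_t$ has conditional failure probability at most $\frac1{2K}$. Repeat the proof of Lemma~\ref{lem:key} for $\pi_t$ with the known readings filled in, replacing ``covers'' by ``announces $\theta^*$''. Now $w^y_\theta\le K\kappa$, so Lemma~\ref{lem:gap}(b) gives
\[
F_y(T_y)\ge\frac{W_y(c_y-2K\kappa)_+}{360}\ge\frac{(c_y-2K\kappa)_+^2}{360}.
\]
Since $\E_yc_y-2K\kappa\ge\frac1{4K}$, we get $\E_yF_y(T_y)\ge1/(5760K^2)$. Lemma~\ref{lem:decouple} again gives a gain of $c_0/K^7$. So the conclusion of Theorem~\ref{thm:round} holds, and the round stalls with probability at most $4/K$.

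By~\eqref{eq:eps} and Markov's inequality, a given round violates our assumption with probability at most $2K\varepsilon$. So fewer than $J/2$ listing rounds stall, except with probability $8/K+4K\varepsilon$. By Lemma~\ref{lem:jump}, at most $J/2$ of them are jumps, except with probability $2/K$. If both bounds hold, some round is neither stalled nor a jump, so it starts with $\mu_{\theta^*}>\kappa$. From the first such time, the supermartingale $1/\mu_{\theta^*}$ grows by a factor $K$ with probability at most $1/K$. Finally, $\kappa/K\ge K^{-4}$.
\end{proof}

For verification, we show that simulated branches can match the affinity achieved by a tree.

\begin{lemma}\label{lem:pair}
For every tree $\pi$, set $S$ and pair $\theta,\zeta$, with all quantities evaluated at $(\theta,\zeta)$,
\[
\E_{T\sim\pi(\theta)}[h_{S\cup T}-h_S]\ge(a_S-a_\pi)_+^3/45 .
\]
\end{lemma}
\begin{proof}
The realization $y$ of $Y_S$ and the leaf of $\pi^y$ together determine the leaf of $\pi$. Merging outcomes cannot decrease affinity, so $\sum_y\sqrt{\pr_\theta(y)\pr_\zeta(y)}\,a_{\pi^y}\le a_\pi$. By Cauchy--Schwarz and $h_{\pi^y}\le1$,
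\[
(a_S-a_\pi)_+^2\le\Big(\sum_y\sqrt{\pr_\theta(y)\pr_\zeta(y)}\,h_{\pi^y}\Big)^2\le\sum_y\pr_\theta(y)\,h_{\pi^y}\le45\,\E_{T\sim\pi(\theta)}\,h_{T\setminus S}.
\]
The last step applies Lemma~\ref{lem:three} to each $\pi^y$, with $\theta$ as the third point. Multiply by $a_S\ge(a_S-a_\pi)_+$ and use $a_Sh_{T\setminus S}=h_{S\cup T}-h_S$.
\end{proof}

Fix the state at the start of verification and a candidate $\theta$, and condition on $\theta^*=\theta$. Let $u_j,x_j,w_j$ be the vectors for $\theta$ in verification round $j=0,\dots,2J-1$. Let $W_j=\sum_\zeta w_j(\zeta)$, and let $S_j$ be the set visited in that round. Write $\pi_{t,j}$ for $\pi_t$ with all earlier readings filled in, and define
\[
e_j=\pr_\theta(\pi_{t,j}\text{ does not announce }\theta),\qquad
s_j(\zeta)=\pr_\zeta(\pi_{t,j}\text{ announces }\theta),\qquad
q_j=\sum_{\zeta\ne\theta}u_j(\zeta)s_j(\zeta).
\]
Each round multiplies $u_j(\zeta)$ by the likelihood ratio of the new readings. Hence, under $\theta$, the process $e_j$ is a martingale, $u_j(\zeta)$ and $q_j$ are supermartingales, and
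\begin{equation}\label{eq:sqrt}
\E_\theta\big[\sqrt{u_{j+1}(\zeta)}\mid\text{past}\big]=a_{S_j}(\theta,\zeta)\sqrt{u_j(\zeta)}.
\end{equation}

\begin{lemma}\label{lem:verify}
Given $\theta^*=\theta$, the probability that the halting condition never holds during verification is at most $3/K+16K^2e_0+64Kq_0L/(\lambda t)$.
\end{lemma}
\begin{proof}
\emph{Each round separates most of the weight.} Suppose $W_j>0$. Once $S^\theta$ is complete, every tour of length at most $t$ has marginal $G^\theta$-value less than $\eta^3/45$. Lemma~\ref{lem:pair} for $\pi_{t,j}$ and Jensen's inequality then give
\[
\sum_\zeta w_j(\zeta)\,\big(a_{S^\theta}(\theta,\zeta)-a_{\pi_{t,j}}(\theta,\zeta)\big)_+\le\eta W_j .
\]
This also holds if $W_j=0$. Grouping the leaves by whether they announce $\theta$,
\[
a_{\pi_{t,j}}(\theta,\zeta)\le\sqrt{e_j}+\sqrt{s_j(\zeta)}\le\sqrt{e_j}+\eta+s_j(\zeta)/\eta .
\]
Let $\sigma$ be the first $j$ with $e_j>1/(16K^2)$, or $2J$ if there is none. By Doob's inequality, $\pr_\theta(\sigma<2J)\le16K^2e_0$. For $j<\sigma$ we have $2\eta+\sqrt{e_j}\le\frac1{2K}$. Using $S_j\supseteq S^\theta$ and $w_j\le u_j$, we obtain
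\begin{equation}\label{eq:weak}
K\sum_\zeta w_j(\zeta)\,a_{S_j}(\theta,\zeta)\le W_j/2+8K^2q_j .
\end{equation}

\emph{The total weight is small on average.} Let $\Lambda(u,x)=u\ln(1+x/u)$, with $\Lambda(0,x)=0$. Then $0\le\Lambda\le x$, and $\Lambda$ is concave and nondecreasing in $u$. Concavity in $x$ gives
\[
\Lambda(u,cx)\le\Lambda(u,x)+(c-1)\frac{ux}{u+x}\qquad\text{for all }c\ge0 .
\]
Let $\Phi_j=\sum_\zeta\Lambda(u_j(\zeta),x_j(\zeta))$, so that $\Phi_0\le1/L$. The vector $x_{j+1}$ is determined before the readings of round $j$ are seen. So for $j<\sigma$, Jensen's inequality and~\eqref{eq:weak} give
\[
\E_\theta[\Phi_{j+1}\mid\text{past}]\le\sum_\zeta\Lambda(u_j(\zeta),x_{j+1}(\zeta))\le\Phi_j-W_j/2+8K^2q_j .
\]
Summing over $j<\sigma$ and using $\E_\theta q_j\le q_0$,
\begin{equation}\label{eq:sumW}
\E_\theta\sum_{j<\sigma}W_j\le2/L+32JK^2q_0 .
\end{equation}

\emph{The weights catch up with the odds.} By~\eqref{eq:sqrt}, the process $\sum_\zeta K^j\sqrt{u_j(\zeta)}/x_j(\zeta)$ is a supermartingale. (If $x_j(\zeta)=0$, then $u_j(\zeta)=0$ almost surely.) It starts at a value of at most $m^2LK^2$. The supermartingale $\sum_\zeta u_j(\zeta)$ starts at a value of at most $K^4$. Except with probability $2/K$, neither process ever exceeds $K$ times its stated bound. In that case, for all $j\ge J$ and $\zeta\ne\theta$,
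\[
u_j(\zeta)\le K^3\sqrt{u_j(\zeta)}\le m^2LK^{6-j}x_j(\zeta)\le x_j(\zeta).
\]
Hence $W_j\ge\frac12\sum_\zeta u_j(\zeta)\ge\frac12(1-\mu_\theta)$ at the start of each round $j\ge J$.

If in addition $\sigma=2J$ and the halting condition never holds, then $\sum_{j<\sigma}W_j\ge JK\lambda t/(2L)$. By~\eqref{eq:sumW} and Markov's inequality, this has probability at most $1/K+64Kq_0L/(\lambda t)$. Adding the three exceptional probabilities proves the lemma.
\end{proof}

\paragraph{Completing the proof of Lemma~\ref{lem:phase}.} Weight each candidate by its posterior at the start of verification. The weighted sum of the values $e_0$ is at most the conditional probability that $\pi_t$ fails. The weighted sum of the values $q_0$ is at most the conditional probability that $\pi_t$ announces a wrong hypothesis, in which case $\pi^*$ errs. Average over the listing stage, and use~\eqref{eq:eps} with Lemmas~\ref{lem:list} and~\ref{lem:verify}. The phase fails to halt with probability at most
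\[
\frac{11}K+4K\varepsilon+\frac3K+16K^2\varepsilon+64K\varepsilon\le\frac{14}K+17K^2\varepsilon .
\]

\section{Lower Bounds on Adaptivity}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. The idea is that noise can imitate a trail of clues perfectly. The robot then spends several rounds on each false trail before finding out that it is false.

\paragraph{The instance.} Fix positive integers $s,\ell,D$, and let $b=4\ell D$ and $c_i=(2D)^{i-1}$. The locations are the nodes of $s$ complete $b$-ary trees of depth $\ell$. The metric is a star in which visiting a node of tree $i$ costs $c_i$. The reading at each internal node is an independent, uniformly random pointer to one of its children. The pointers define a \emph{trail} from the root of each tree to a leaf.

An independent index $I\in\{1,\dots,s\}$ has $\pr(I\ge i)=1/c_i$, so $\pr(I=i)\ge1/(2c_i)$. The hypothesis $\theta^*$ is the last node of the trail in tree $I$. This leaf reads ``found'', and all other leaves read ``empty''. Given $\theta^*$, the pointers on its path are fixed and the others are independent, as our model requires. The function $f$ indicates that ``found'' has been read. Thus $Q=1$, $m=sb^\ell$ and $\Delta\le2mc_s$. For \probh we set $L=sDc_s$.

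Following the trails in the order $1,2,\dots$ finds $\theta^*$ without error. So in both problems,
\[
\OPT\le\sum_i(\ell+1)\,c_i\,\pr(I\ge i)=s(\ell+1).
\]

\begin{lemma}\label{lem:lb}
Every policy for \prob with at most $s\ell/4$ rounds costs at least $sD/4$. If $s=1$, it suffices that the bound on rounds holds in expectation. If $s\ge4$, every policy for \probh with at most $s\ell/4$ rounds has risk at least $sD/8$.
\end{lemma}
\begin{proof}
Fix the policy's coin tosses; we average over them at the end. Extend the policy arbitrarily to histories of probability zero. Its \emph{null run} sees the true pointers but reads ``empty'' at every leaf. When $I=i$, the real run agrees with the null run until it visits the end of trail $i$.

Let $z_0,\dots,z_\ell$ be trail $i$. Call tree $i$ \emph{fast} if the null run visits $z_\ell$ within total cost $Dc_i$, and \emph{slow} otherwise. Call it \emph{lucky} if, for some $e\ge1$, the node $z_e$ is among the first $D$ nodes that the null run visits in tree $i$, and $z_{e-1}$ is not visited in an earlier round than $z_e$.

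We claim that tree $i$ is lucky with probability at most $1/4$. Fix $e$. Reveal the pointers that determine $z_{e-1}$, and then all others except the one at $z_{e-1}$. This determines the null run until it visits $z_{e-1}$, including the order planned for that round. List the visits of earlier rounds, followed by this order. (If $z_{e-1}$ is never visited, list the whole run.) Luck at level $e$ requires $z_e$ to be among the first $D$ nodes of tree $i$ on the list. As $z_e$ is uniform among $b$ children, this has probability at most $D/b=1/(4\ell)$. The claim follows by summing over $e$.

If tree $i$ is fast, then $z_\ell$ is among the first $D$ nodes visited in it. If it is also not lucky, backward induction shows that $z_0,\dots,z_\ell$ are visited in strictly increasing rounds. Moreover, no later tree is entered before a fast tree's trail is finished, since $c_{i+1}>Dc_i$. So if $q$ trees are fast and not lucky, reaching the end of the last of these trails takes at least $q\ell$ rounds. This part of the null run is a possible real run, and hence $q\le s/4$. When $s=1$ it is the actual run, so a bound on the expected number of rounds gives $\E q\le1/4$.

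In either case, the expected number of slow trees is at least $s/2$. Given the pointers, each slow tree $i$ contributes at least $\pr(I=i)\cdot Dc_i\ge D/2$ to the expected cost in \prob. This proves the first two claims.

For \probh, fix the pointers. Suppose that for some slow tree $i<s$, the policy stops within cost $Dc_i$ when $I=i$. Then it has visited neither the end of trail $i$ nor tree $s$, so it gives the same answer when $I=s$. Each of these two cases has probability at least $1/c_s$, so the conditional risk is at least $L/c_s=sD$. If there is no such tree, every slow tree $i<s$ contributes at least $D/2$ as before. The risk is therefore at least $(D/2)(s/2-1)\ge sD/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Lemma~\ref{lem:lb} gives a ratio of at least $D/(8(\ell+1))$, where $D$ is arbitrary. For (a), take $\ell=1$ and $s=4k$, so that $m=16kD$. For (b), take $\ell=k$ and $s=4k$. Then $m=4k(4kD)^k$, so $D\ge m^{1/k}/(16k)$, $\Delta\le2m^5$ and $L\le m^5$. For (c), take $\ell=4k$ and $s=1$, so that $m=(16kD)^{4k}$.
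\end{proof}

\section{Conclusion}

Conditionally independent noise, however strong, leaves the $O(\rho\log(mQ))$ guarantee for informative path planning intact. It also preserves the trade-off between cost and adaptivity, up to constant factors in the number of rounds, if rounds are counted in expectation. Under a hard limit on rounds, the number needed on polynomially bounded instances is squared.

Three questions remain open. What are the exact constants in the exponents? Can the $\log L$ term for identification be removed? And which guarantees survive when the sensor distributions are known only approximately?

\end{document}
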